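\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\pg}{\mathrm{pg}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{The Hardness of Counting Simple Polygons\\ on a Planar Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simple polygons with a given set of $n$ vertices can be counted in
$n^{O(\sqrt n)}$ time. Whether polynomial time suffices is Problem~16 of
The Open Problems Project. We show that it does not, unless
$\mathrm{FPT}=\#\mathrm{W}[1]$, and that the Exponential Time Hypothesis
excludes even $n^{o(\log n)}$ time. Both results hold for points in
general position with polynomially bounded integer coordinates. They
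also hold for counting crossing-free spanning paths.
\end{abstract}

\section{Introduction}

A \emph{polygonization} of a set $S$ of $n$ points in the plane is a
simple polygon whose vertex set is $S$. Equivalently, it is a
crossing-free Hamiltonian cycle on $S$ drawn with straight edges. We
write $\pg(S)$ for the number of polygonizations of $S$.

A set in convex position has exactly one polygonization. Some sets have
$\Omega(4.64^n)$ of them~\cite{GNT00}, and every set has
$O(54.55^n)$~\cite{SSW13}. Whether $\pg(S)$ can be computed in polynomial
time is a long-standing question. It is Problem~16 on the list of
Mitchell and O'Rourke~\cite{MO01}, which grew into The Open Problems
Project~\cite{TOPP}.

Polynomial time suffices for counting the monotone
polygonizations~\cite{ZSSM96}, and for sets with a bounded number of
convex layers~\cite{ABCR15}. For arbitrary sets, Marx and
Miltzow~\cite{MM16} gave an $n^{O(\sqrt n)}$ algorithm, which applies to
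many other crossing-free structures as well. The lack of faster exact
algorithms has motivated approximate counting. The base of the number of
triangulations can be approximated arbitrarily well in subexponential
time~\cite{ABRS15}, and Karpinski, Lingas, and Sledneu~\cite{KLS14}
reduced this to quasi-polynomial time.

The closest published hardness results concern inputs that contain
obstacles. Rappaport~\cite{R89} proved that it is NP-complete to decide
whether given segments extend to a polygonization of their endpoints.
Eppstein~\cite{E20} proved that counting the triangulations of a polygon
with holes is $\#\mathrm P$-complete. In a bare point set every pair of
points is a possible edge, so the gadgets of such reductions cannot be
shielded from each other. We know of no earlier hardness result
for $\pg(S)$.

\subsection{Our contribution}

We answer Problem~16 in the negative, under a standard assumption. We
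show how to count the $k$-cliques of an $N$-vertex graph in
$2^{O(k^2)}N^{O(1)}$ time, given an oracle for $\pg$ on sets of
$N^{O(1)}$ points in general position. Hence $\pg$ is not computable in
polynomial time unless $\mathrm{FPT}=\#\mathrm{W}[1]$. Under the
Exponential Time Hypothesis (ETH), it is not computable in
$n^{o(\log n)}$ time.

The first idea is to create obstacles by cancellation. If a point moves
across a segment $ab$ and nothing else changes, then only the
polygonizations that contain $ab$ are affected. All the others cancel in
the difference of the two counts. With a gadget of eight points, this
lets us prescribe any $h$ non-crossing edges at the cost of $2^{O(h)}$
oracle calls.

The second idea is to encode a flow problem with few prescribed edges
and many free points. The prescribed edges form the walls of a grid of
rooms. Each room contains a tiny convex chain. Each door contains many
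points, which a movable part of the polygon divides between the two
adjacent rooms. The number of polygonizations turns out to be a
polynomial in the size of the chains. Its leading coefficient is
dominated by the divisions that obey flow conservation in every room.

Several of the tools are borrowed. Tracking a quantity while a point
crosses a line is standard in combinatorial geometry; see,
e.g.,~\cite{AGOR07}. Interpolation in counting reductions goes back to
Valiant~\cite{V79}. Isolating one hard term of a sum by a parameterized
number of oracle calls is in the spirit of~\cite{CDM17}. Our encoding of
cliques in a grid is a flow version of the tiling problem of
Marx~\cite{M07}.

\subsection{Organization of the paper}

Section~2 fixes the notation. Section~3 shows how to prescribe edges,
and Section~4 turns cliques into circulations. The point set is built in
Section~5, and its polygonizations are counted in Section~6. Section~7
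contains the main result. Section~8 extends it to spanning paths and
lists what remains open.

\section{Preliminaries}

A point set is in \emph{general position} if no three of its points are
collinear. Two segments \emph{cross} if they meet in exactly one point
and this point is interior to both. In general position, a Hamiltonian
cycle is a polygonization exactly when no two of its edges cross. Cycles
and paths are regarded as sets of edges. We write $\pg(S,F,F')$ for the
number of polygonizations of $S$ that contain every segment of $F$ and
no segment of $F'$, and we put $\pg(S,F)=\pg(S,F,\emptyset)$.

We use two known results.

\begin{fact}[\cite{FG04}]\label{fact: clique}
Counting the $k$-cliques of an $N$-vertex graph, with parameter $k$, is
$\#\mathrm{W}[1]$-complete. Thus it cannot be done in $g(k)N^{O(1)}$
time, for any computable $g$, unless $\mathrm{FPT}=\#\mathrm{W}[1]$.
\end{fact}

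\begin{fact}[\cite{IPZ01}]\label{fact: eth}
If ETH holds, then there is a constant $\gamma>0$ such that 3-SAT with
$M$ clauses cannot be decided in $O(2^{\gamma M})$ time.
\end{fact}

Our point sets have rational coordinates and are built in a constant
number of rounds of two kinds. In a round of the first kind we take a
parameter ``sufficiently small'' or ``sufficiently large'', so that
polynomially many polynomials of bounded degree in this parameter attain
their limiting signs. In a round of the second kind we place points
\emph{generically}, so that polynomially many nonzero polynomials of
bounded degree do not vanish. This is done by fixing one coordinate at a
time, from a list of polynomially many nearby values.

Either kind of round takes polynomial time. It multiplies the bit length
of the coordinates by a constant and adds $O(\log n)$. So all our final
sets have rational coordinates of $O(\log n)$ bits. Every triangle then
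has area at least $n^{-O(1)}$. Scaling and rounding therefore give
integer coordinates of size $n^{O(1)}$ with the same orientation of
every triple, and hence with the same crossings.

\section{Prescribing edges}

\begin{lemma}\label{lem: force}
Let $S$ be a set of $n\ge 3$ points in general position, and let $F$ be
a set of $h$ pairwise non-crossing segments with endpoints in $S$. There
are sets $S_\sigma$ of $n+8h$ points in general position, indexed by
$\sigma\in\{+1,-1\}^{6h}$ and each computable in polynomial time, such
that
\[
\sum_{\sigma}\Bigl(\prod_{i=1}^{6h}\sigma_i\Bigr)\pg(S_\sigma)
=2^h\,\pg(S,F).
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (u) at (-3,1);    \coordinate (v) at (3,-1);
\coordinate (w1) at (1,1);    \coordinate (w2) at (-1,-1);
\coordinate (t1) at (1,-1);   \coordinate (t2) at (-1,1);
\coordinate (x1) at (-1,-0.2);\coordinate (x2) at (1,0.2);
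\coordinate (c1) at (0,-0.6); \coordinate (c2) at (0,0.6);
\fill[gray!20] (t1)--(x2)--(t2)--(x1)--cycle;
\draw[thick] (u)--(w1)--(t1)--(x1) (v)--(w2)--(t2)--(x2);
\foreach \p in {u,v,w1,w2,t1,t2,x1,x2,c1,c2} \fill (\p) circle (1.4pt);
\node[left] at (u) {$u$};      \node[right] at (v) {$v$};
\node[above] at (w1) {$w_1$};  \node[below] at (w2) {$w_2$};
\node[below] at (t1) {$t_1$};  \node[above] at (t2) {$t_2$};
\node[left] at (x1) {$x_1$};   \node[right] at (x2) {$x_2$};
\node[above] at (c1) {$c_1$};  \node[below] at (c2) {$c_2$};
\end{tikzpicture}
\caption{The gadget for a prescribed edge $uv$, before it is flattened.
The six frame edges are drawn, and the core is shaded.}
\label{fig: gadget}
\end{figure}

\begin{proof}
\emph{The gadget.}
For each $uv\in F$ choose a rhombus $R_{uv}$ with long diagonal $uv$.
Take the rhombi so thin that the following holds. Two rhombi meet only
in a common endpoint of their long diagonals. The rhombus $R_{uv}$
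contains no third point of $S$. Any other segment spanned by $S$ that
does not cross $uv$ meets $R_{uv}$ at most in $u$ or $v$.

We add eight points in the interior of $R_{uv}$; see
Fig.~\ref{fig: gadget}. Four of them form a convex quadrilateral
$Q=t_2w_1t_1w_2$, with $t_2$ on $uw_1$ and $t_1$ on $vw_2$. To obtain
them, start from $u=(-3,1)$, $v=(3,-1)$ and the square $[-1,1]^2$.
Compress this picture vertically towards the line $uv$, and map it
affinely into place. Then put $x_1$ on $w_2t_2$, $x_2$ on $w_1t_1$,
$c_1$ on $t_1x_1$, and $c_2$ on $t_2x_2$.

The six edges of the paths $uw_1t_1x_1$ and $vw_2t_2x_2$ are the
\emph{frame edges}. Each has one point in its interior, its
\emph{contact point}:
\[
\begin{array}{l|cccccc}
\text{frame edge}&uw_1&vw_2&w_2t_2&w_1t_1&t_1x_1&t_2x_2\\ \hline
\text{contact point}&t_2&t_1&x_1&x_2&c_1&c_2
\end{array}
\]
Choose the points $w_i$ generically. Then choose the points $t_i$,
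$x_i$, $c_i$, in this order, generically on their segments. In the
resulting set $S_0$, the only collinear triples are the $6h$ formed by
a frame edge and its contact point.

The convex quadrilateral $t_1x_2t_2x_1$ is the \emph{core} of the
gadget. The \emph{positive} side of a frame edge is the side of its line
that contains the core. Number the frame edges from $1$ to $6h$. We
obtain $S_\sigma$ by moving the contact point of the $i$-th frame edge
slightly to the side $\sigma_i$, for every $i$. We move the points $t$
first, then the points $x$, and then the points $c$, each relative to
the current position of its frame edge.

If the moves are sufficiently small, then $S_\sigma$ is in general
position. Segments that cross in $S_0$ still cross, and segments that
are disjoint in $S_0$ stay disjoint. Among pairs of segments with no
common endpoint, only one case remains.
\begin{quote}
$(*)$ Let $y$ be the contact point of the $i$-th frame edge $ab$, and
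let $p\notin\{a,b,y\}$. Then $yp$ crosses $ab$ in $S_\sigma$ exactly
when $p$ lies on the side $-\sigma_i$ of $ab$.
\end{quote}

\emph{Cancellation.}
Expand the left-hand side of the identity as a sum over the Hamiltonian
cycles on the labelled points. If a cycle omits the $i$-th frame edge,
then whether it is crossing-free does not depend on $\sigma_i$. So it
contributes zero. It remains to examine a polygonization of $S_\sigma$
that contains all the frame edges.

\emph{The remaining terms.}
Consider one gadget. Each of $t_1,t_2,x_1,x_2$ is the endpoint of a
frame edge that leads to the positive side of the edge it touches.
By~$(*)$, the signs of these four points are $+1$.

The points $w_i$ and $t_i$ have two frame edges each, so they have no
further edges. No point $x_i$ or $c_i$ can be joined to a point outside
$Q$. Indeed, consider such a segment in $S_0$. If it enters the interior
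of $Q$, then it leaves $Q$ at a point not in $S_0$, and there it crosses
a frame edge. Otherwise it starts at some $x_i$ and goes to the negative
side of the edge touched by $x_i$, so it crosses that edge by~$(*)$.

The remaining edges at $x_1,x_2,c_1,c_2$ therefore stay among these four
points. Each $x_i$ needs one of them and each $c_i$ needs two. So they
form one of the paths $x_1c_1c_2x_2$ and $x_1c_2c_1x_2$. Both paths use
$c_1c_2$, and~$(*)$ shows that the signs of $c_1$ and $c_2$ are $+1$ as
well. When all six signs are $+1$, neither path crosses itself or a
frame edge. This follows from~$(*)$, because in $S_0$ the points
$x_1,c_1,x_2,c_2$ lie in this order on the boundary of the core.

Thus only $\sigma=(+1,\dots,+1)$ contributes, and each gadget is
traversed by one of two paths from $u$ to $v$. Replace each such path by
the edge $uv$. This gives a Hamiltonian cycle on $S$ that contains $F$.
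Suppose that one of its edges crossed some $uv\in F$. That edge would
separate $u$ from $v$ in $R_{uv}$. It would then cross a frame edge,
because in $S_0$ the union of the frame edges connects $u$ to $v$. So
the cycle is a polygonization of $S$.

Conversely, in a polygonization of $S$ that contains $F$, each
$uv\in F$ may be replaced by either of its two paths. By the choice of
the rhombi, no crossing arises. The correspondence is therefore $2^h$
to one.
\end{proof}

\begin{theorem}\label{theo: force}
Let $S$ be a set of $n\ge 3$ points in general position. Let $F$ and
$F'$ be disjoint sets of segments spanned by $S$, with $h$ pairwise
non-crossing segments in total. Then $\pg(S,F,F')$ can be computed from
$2^{O(h)}$ values of $\pg$ on sets of at most $n+8h$ points in general
position, with polynomial work per value.
\end{theorem}

\begin{proof}
By inclusion and exclusion,
$\pg(S,F,F')=\sum_{X\subseteq F'}(-1)^{|X|}\pg(S,F\cup X)$.
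Apply Lemma~\ref{lem: force} to each term.
\end{proof}

\section{Circulations in a grid}

\begin{definition}
A \emph{list grid} with bound $B$ is a rectangular grid graph
$H=(V,E)$ with at least two rows and two columns, in which every edge
$e$ has a direction and a nonempty list $\Lambda_e$ of integers of
absolute value less than $B$. An \emph{assignment} $f$ selects a value
$f(e)\in\Lambda_e$ for each edge. The \emph{excess} $\ex_v(f)$ is the
sum of the values entering $v$ minus the sum of the values leaving $v$.
A \emph{circulation} is an assignment with excess zero at every vertex.
\end{definition}

\begin{lemma}\label{lem: grid}
Let $G$ be a graph with $N$ vertices and at least one edge, and let
$2\le k\le N$. In polynomial time one can construct a list grid with
$O(k^2)$ vertices and bound $B=kN^2$ whose number of circulations is
$k!$ times the number of $k$-cliques of $G$.
\end{lemma}

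\begin{proof}
Call the vertices of $G$ $0,\dots,N-1$. The grid has the vertex set
$\{1,\dots,2k+2\}\times\{1,\dots,2k+1\}$. We use $2k$ directed paths in
it. For $1\le i\le k$, the \emph{row path} $i$ runs straight from
$(1,2i)$ to $(2k+2,2i)$. For $1\le j\le k$, the \emph{column path} $j$
visits the vertices
\[
(2j,2i-1),\quad(2j,2i),\quad(2j+1,2i),\quad(2j+1,2i+1)
\]
for $i=1,\dots,k$ in turn. These paths meet the boundary of the grid
only at their ends. Row path $i$ and column path $j$ share the edge
$e_{ij}$ from $(2j,2i)$ to $(2j+1,2i)$. The paths have no other
intersections.

The list of $e_{ij}$ consists of the numbers $a+Nb$, where $a$ and $b$
are vertices of $G$ that are equal if $i=j$ and adjacent if $i\ne j$.
Every other edge of a row path has the list $\{0,\dots,N-1\}$. Every
other edge of a column path has the list $\{0,N,\dots,N(N-1)\}$. All
edges of the boundary cycle but one have the list $\{1-B,\dots,B-1\}$.
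The remaining edges have the list $\{0\}$. Edges off the paths are
directed arbitrarily.

Representations in base $N$ are unique. Hence the excess vanishes at all
interior vertices exactly when there are $a_1,\dots,a_k,b_1,\dots,b_k$
such that $e_{ij}$ carries $a_i+Nb_j$, the other edges of row path $i$
carry $a_i$, and the other edges of column path $j$ carry $Nb_j$. The
lists of the edges $e_{ij}$ then say that $a_i=b_i$ for all $i$ and that
$(a_1,\dots,a_k)$ is an ordered clique.

The excesses of these values at the boundary vertices sum to zero. The
unrestricted boundary edges form a path through all the boundary
vertices, so there is exactly one way to cancel the excesses along it.
The values needed are at most $\sum_i a_i+N\sum_j b_j<B$ in absolute
value.
\end{proof}

\section{The point set}

Fix a list grid $H=(V,E)$ with bound $B$, with $V\subseteq\mathbb Z^2$,
and a positive integer $L$. Let $d_v\in\{2,3,4\}$ be the degree of $v$.
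We construct point sets $S_m$, $m\ge1$, and two sets $F$ and $F'$ of
$O(|V|)$ segments that do not depend on $m$.

\subsection{Rooms and walls}

The \emph{room} of $v\in V$ is the unit square with lower left corner
$v$. Its \emph{post} is the point $z_v=v+(\frac18,\frac18)$. The
\emph{door} of an edge of $H$ is the midpoint of the side shared by the
rooms of its two ends. Doors and posts are called \emph{sites}.

Perturb the corners of the rooms slightly and generically, keeping the
doors at the midpoints. Then do the same with the posts. We obtain two
properties.
\begin{itemize}
\item The line through a side contains no site except its own door.
\item A line through a post and another site contains no third site and
no corner.
\end{itemize}

Join each post to the lower left corner of its room by a segment, the
\emph{stalk}. Cut a short gap in every formerly vertical side, except
those on the left boundary. Choose the gaps away from the doors, the
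corners, and all segments that join a post to another site. The stalks
and what is left of the sides form a plane tree $T$ with $O(|V|)$ edges.

Seen from $z_v$, the doors of its room lie close to the directions
$(3,-1)$, $(-1,3)$, $(7,3)$, $(3,7)$, and the stalk lies close to the
direction $(-1,-1)$. So a segment from $z_v$ to a door of its room meets
$T$ only at its ends. Its slope relative to the side containing the door
exceeds $0.3$ in absolute value. A segment from $z_v$ to any other site
leaves the room transversally through a point of $T$ that is not a door,
a corner, or the end of a gap.

At each door we use \emph{local coordinates}. The origin is the door,
and the $x$-axis runs along its side. The $y$-axis is perpendicular and
points into the room of the head of the edge. The unit of length is
$\rho$ times the length of the side.

First choose $\ell\ge100$ so large that, in the local coordinates of any
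door, the direction to any other site has absolute slope greater than
$3/\ell$. Then choose $\rho$ sufficiently small. Thicken $T$ by
$O(\rho)$ into a simple polygon $\Gamma_0$ with $O(|V|)$ edges, as
follows. Each stalk becomes a thin spike with its tip at the post. At
each door, the boundary of the thickened side consists of the lines
$y=\pm1$ throughout the range $|x|\le2\ell$.

\subsection{Doors}

Consider the door of an edge $e$; see Fig.~\ref{fig: door}. Let
$f_1<\dots<f_s$ be the list $\Lambda_e$. Put $f_0=-B$, $f_{s+1}=B$, and
$r=2s+1$.

Remove from $\Gamma_0$ the parts of the lines $y=\pm1$ with $|x|<5$.
Add the \emph{selector points}
\[
p^{\pm}=\Bigl(-\ell,\pm\frac1{4r}\Bigr),\qquad
q_j=\Bigl(\ell,\frac12-\frac jr\Bigr)\quad(0\le j\le r).
\]
Push $q_1,\dots,q_{r-1}$ slightly to the right, onto a flat parabola, so
that $p^+,q_0,\dots,q_r,p^-$ are in convex position in this order. Join
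$(-5,1)$ to $p^+$, $(-5,-1)$ to $p^-$, $(5,1)$ to $q_0$, and $(5,-1)$
to $q_r$.

The set $F$ consists of these four segments for every door, together
with all the remaining edges of $\Gamma_0$. The set $F'$ consists of the
segment $p^+p^-$ for every door.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=1.25]
\fill[gray!20] (-5,1)--(-1,1)--(-4,0.06)--(4.15,0.2)--(4,0.6)--(1,1)--(5,1)
 --(5,-1)--(1,-1)--(4,-0.6)--(4.15,-0.2)--(-4,-0.06)--(-1,-1)--(-5,-1)--cycle;
\draw[thick] (-5,1)--(-1,1)--(-4,0.06) (-5,-1)--(-1,-1)--(-4,-0.06)
 (5,1)--(1,1)--(4,0.6) (5,-1)--(1,-1)--(4,-0.6);
\draw[dashed] (-4,0.06)--(4.15,0.2)--(4,0.6) (-4,-0.06)--(4.15,-0.2)--(4,-0.6);
\foreach \x in {-0.12,0,0.12}
 {\fill (\x,0.25) circle (0.9pt); \fill (\x,-0.25) circle (0.9pt);}
\node[left] at (-4,0.22) {$p^+$}; \node[left] at (-4,-0.22) {$p^-$};
\node[right] at (4.05,0.62) {$q_0$}; \node[right] at (4.15,0.2) {$q_1$};
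\node[right] at (4.15,-0.2) {$q_2$}; \node[right] at (4.05,-0.62) {$q_3$};
\node at (0,0.55) {beads};
\node at (0,1.3) {room of the head}; \node at (0,-1.3) {room of the tail};
\end{tikzpicture}
\caption{A door with $s=1$ in state $1$, not to scale. The solid edges
belong to $F$, and the dashed edges depend on the state.}
\label{fig: door}
\end{figure}

For $0\le j<r$, \emph{state} $j$ of the door is the pair of paths
\[
p^+q_jq_{j-1}\cdots q_0\qquad\text{and}\qquad p^-q_{j+1}q_{j+2}\cdots q_r.
\]
Its \emph{corridor} is the quadrilateral $p^+q_jq_{j+1}p^-$. Up to the
slight push, this corridor meets the $y$-axis in the interval with
centre $y_j=\frac14-\frac{2j+1}{4r}$ and radius $\frac3{8r}$.
Consecutive centres are $\frac4{8r}$ apart. So $(0,y_j)$ lies in the
corridor of state $j$ and in no other.

For $i=0,\dots,s$, place $(f_{i+1}-f_i)L$ points very close to
$(0,y_{2i})$. We call them \emph{beads}. In an even state, the corridor
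contains a bead. In the odd state $2i-1$, it contains none, and there
are $(B+f_i)L$ beads above it and $(B-f_i)L$ beads below it. The number
of beads in all the doors is
\[
A=2BL|E|.
\]
Now perturb all the points constructed so far into general position, by
a sufficiently small amount.

\subsection{Chains}

Replace each post $z_v$ by a tiny flat parabolic arc $C_v$. Its chord
has a generic direction close to $(1,-1)$, and it bulges towards the
stalk. The two edges of $F$ that ended at $z_v$ now end, without
crossing, at the two ends of $C_v$.

By an \emph{object} we mean the convex hull of an arc, or a constructed
point that is not on an arc. We make the arcs so small and so flat that
the following two conditions hold.
\begin{itemize}
\item[(C1)] No line meets three objects. No line through two points of
an arc meets another object.
\item[(C2)] All beads in the doors of the room of $v$ lie in front of
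every line through two points of $C_v$, that is, on its side away from
the stalk.
\end{itemize}
By (C2), the points of $C_v$ in their order, followed by any one of
these beads, are in convex position.

Place $d_vm+1$ points on $C_v$, including both ends. They form the
\emph{chain} of $v$. The $d_vm$ segments between consecutive points are
its \emph{links}. The set $S_m$ consists of the chain points, the beads,
the selector points, and the other endpoints of segments of $F$. By
(C1) it is in general position. The segments of $F\cup F'$ are pairwise
non-crossing.

Chain points, beads and selector points are called \emph{free}. Every
other point has two edges in $F$. If a state is chosen for every door,
then $F$, the links, and the paths of the states form a simple polygon
through all points except the beads. We call it the \emph{base polygon}
of these states. It arises from $\Gamma_0$ by replacing the removed
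pieces and the tips of the spikes by disjoint paths.

\begin{lemma}\label{lem: see}
The following statements hold for every $m$.
\begin{enumerate}
\item A segment from a selector point to a free point outside its own
door crosses an edge of $F$.
\item A segment from the chain of $v$ to a free point outside this chain
crosses no edge of $F$ if and only if that point is a bead in a door of
the room of $v$. Such a segment crosses no link.
\item Fix the states of all doors. A segment from the chain of $v$ to a
bead in a door of its room crosses no edge of the base polygon if and
only if the bead lies outside the corridor, on the side of that room.
Two segments with this property that start on different chains do not
cross.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\rho\to0$, every free point tends to its site. All the inequalities
used below are strict, so they survive the later, smaller perturbations.

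1. The selector point has $|y|\le\frac12$ and $|x|$ close to $\ell$. The
segment has absolute slope greater than $3/\ell$. It therefore reaches
one of the lines $y=\pm1$ within horizontal distance $\ell/2$. At that
place $5<|x|<2\ell$, so it crosses an edge of $F$.

2. If the free point belongs to a site other than a door of the room,
then the segment crosses a thickened side of the room, away from doors
and gaps. If it is a selector point, then part~1 applies.

Now let it be a bead in a door of the room. The bead has $|y|<\frac14$
and $x$ close to $0$, and the segment has absolute slope greater than
$0.3$. So the segment leaves the strip $|y|\le1$ while $|x|<5$, that is,
through the opening. Between the door and the post it stays away from
$T$. By (C2), it crosses neither a link of this chain nor one of the two
edges of $F$ that run from the ends of the chain back along the stalk.
By (C1), it misses all the other chains.

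3. The only further edges of the base polygon that the segment can meet
are the two long sides of the corridor in the door of the bead. Their
absolute slopes are less than $1/\ell$. This gives the first claim.

Segments that start on different chains tend to segments in different
rooms, which can meet only at a common door. In that case one of them
starts above the corridor and goes up, and the other starts below the
corridor and goes down.
\end{proof}

\section{Counting the polygonizations}

Put $P(m)=\pg(S_m,F,F')$. For an assignment $f$ of $H$, let
\[
\lambda_v=d_vBL,\qquad a_v(f)=\lambda_v+L\,\ex_v(f).
\]
Assignments correspond bijectively to choices of an odd state for every
door. Under this correspondence, $a_v(f)$ is the number of beads that
lie on the side of the room of $v$ in the doors of that room.

\subsection{The leading coefficient}

\begin{lemma}\label{lem: poly}
For $m\ge1$, the function $P(m)$ is a polynomial in $m$ of degree at
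most $A$. The coefficient of $m^A$ is
\[
Z=\sum_f\ \prod_{v\in V}\frac{d_v^{\,a_v(f)}}{a_v(f)!},
\]
where $f$ ranges over all assignments.
\end{lemma}

\begin{proof}
Let $\Pi$ be a polygonization counted by $P(m)$. Its edges outside $F$
join free points. Let $u_0,u_1,\dots$ be the points of the chain of $v$,
in order.

\emph{The only edges within a chain are links.}
Suppose that $\Pi$ has an edge $u_iu_j$ with $j\ge i+2$, and take one
with $j-i$ minimal. By Lemma~\ref{lem: see}(2) and convex position, a
point strictly between $u_i$ and $u_j$ has both of its neighbours among
$u_i,\dots,u_j$. By minimality, both of its edges are links. So
$u_i,\dots,u_j$ form a cycle of $\Pi$ that misses other points, which is
impossible.

Call a link that is absent from $\Pi$ a \emph{break}, and let $b_v$ be
the number of breaks in the chain of $v$. Each end of the chain has one
edge in $F$. So every chain point has as many edges to beads as it has
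incident breaks. Counting these edges at the beads gives
\begin{equation}\label{eq: breaks}
\sum_v b_v\le A,
\end{equation}
with equality exactly when both edges of every bead go to chains.

\emph{Types.}
Let $g$ and $g'$ be distinct beads in doors of the room of $v$, and let
$i<j$. By (C1) and (C2), neither of the lines $gg'$ and $u_iu_j$
separates the other pair of points. So the four points form a convex
quadrilateral with opposite sides $gg'$ and $u_iu_j$. Exactly one of the
two ways to match $g,g'$ with $u_i,u_j$ is therefore non-crossing, and
which one does not depend on $i$ and $j$. Write $g\prec_v g'$ if $u_ig$
and $u_jg'$ do not cross. This is the angular order of the beads as seen
from $C_v$.

List the $2b_v$ edges from the chain of $v$ to beads in the order of
their chain endpoints, breaking ties by $\prec_v$. Their beads form a
sequence $g_1,\dots,g_{2b_v}$ that is non-decreasing in $\prec_v$. The
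two ends of the $i$-th break are joined to $g_{2i-1}$ and $g_{2i}$. Also
$g_{2i}\ne g_{2i+1}$, since otherwise $\Pi$ would have a repeated edge
or a short cycle. The \emph{type} of $\Pi$ consists of these sequences,
one for each chain, and of the set of edges that have no endpoint on a
chain. The type and the positions of the breaks determine $\Pi$.

Take a type that occurs for some value of $m$. For any $m\ge1$, choose
any $b_v$ links of each chain as breaks, and join their ends to beads as
the type prescribes. We claim that the result is a polygonization
counted by $P(m)$.

As an abstract graph, it differs from the original polygon only in the
lengths of the runs of consecutive links, some of which may have length
zero. So it is a Hamiltonian cycle. By Lemma~\ref{lem: see}(2), an edge
from a chain to a bead crosses no link and no edge of $F$. Two such
edges from the same chain do not cross, because the sequence is
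non-decreasing. Links cross neither each other nor $F$, and by (C1) they
cross no edge between beads or selector points. Edges that have no
endpoint on a chain still cross no edge of $F$. In every remaining pair
of edges without a common endpoint, the four endpoints lie in four
different objects. By (C1), the orientation of each triple of them
depends only on the objects. So such a pair does not cross, as it did
not in the original polygon. This proves the claim.

Consequently,
\[
P(m)=\sum_{\text{types}}\ \prod_{v\in V}\binom{d_vm}{b_v},
\]
where the finite set of types does not depend on $m$.
By~\eqref{eq: breaks}, this is a polynomial of degree at most $A$. A
type contributes to the coefficient of $m^A$ only if $\sum_vb_v=A$, and
then it contributes $\prod_v d_v^{\,b_v}/b_v!$.

\emph{Types of full degree.}
Suppose that $\sum_vb_v=A$ for $\Pi$. Then the beads are joined only to
chains. By Lemma~\ref{lem: see}(1), the edges outside $F$ at the
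selector points of a door stay among those points. They contain no
cycle. So they form two disjoint paths that cover the selector points
and have the ends $p^+,q_0,q_r,p^-$.

The selector points are in convex position, and the two paths do not
cross. Hence their vertex sets are complementary intervals of the cyclic
order $p^+,q_0,\dots,q_r,p^-$. Each interval contains two of the four
ends. If $p^+$ and $p^-$ were in the same interval, that interval would
be $\{p^+,p^-\}$, and $\Pi$ would use a segment of $F'$. So the
intervals are $\{p^+,q_0,\dots,q_j\}$ and $\{q_{j+1},\dots,q_r,p^-\}$
for some $0\le j<r$. A crossing-free spanning path between two adjacent
vertices of a convex polygon follows its boundary. Thus the door is in
state $j$.

By Lemma~\ref{lem: see}(3), a bead inside a corridor cannot be joined to
any chain. So all the states are odd, and they define an assignment $f$.
By the same lemma, both edges of each bead go to the chain on its side
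of the corridor. The sequence of $v$ therefore lists each of the
$a_v(f)$ beads on its side twice, in the order $\prec_v$. Hence $f$
determines the type, and $b_v=a_v(f)$.

Conversely, take any assignment $f$, its base polygon, and $m\ge A$.
Choose $a_v(f)$ links in the chain of each $v$. Replace the $i$-th of
them by the two segments from its ends to the $i$-th bead on the side of
$v$, in the order $\prec_v$. By Lemma~\ref{lem: see}(3) and the
definition of $\prec_v$, this gives a polygonization counted by $P(m)$.
So the types of full degree correspond bijectively to the assignments,
and the formula for $Z$ follows.
\end{proof}

\subsection{Recovering the circulations}

The factorials in $Z$ penalize every nonzero excess. A polynomially
large $L$ makes the penalty decisive.

\begin{theorem}\label{theo: round}
If $L=16B\,(|E|\lceil\log_2 (2B)\rceil+1)$, then the number of
circulations of $H$ is
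\[
\Bigl\lfloor Z\prod_{v\in V}\frac{\lambda_v!}{d_v^{\,\lambda_v}}\Bigr\rfloor.
\]
\end{theorem}

\begin{proof}
We have $\sum_v(a_v(f)-\lambda_v)=0$ for every $f$, and the ratio
$\lambda_v/d_v=BL$ is the same for all $v$. Hence
\[
Z\prod_{v}\frac{\lambda_v!}{d_v^{\,\lambda_v}}
=\sum_f\prod_v\omega(\lambda_v,a_v(f)),
\qquad\text{where }\ \omega(\lambda,a)=\frac{\lambda^{a-\lambda}\,\lambda!}{a!}.
\]
Explicitly,
\[
\omega(\lambda,a)=\prod_{i=1}^{a-\lambda}\Bigl(1+\frac i\lambda\Bigr)^{-1}
\ \text{ if }a\ge\lambda,\qquad
\omega(\lambda,a)=\prod_{i=0}^{\lambda-a-1}\Bigl(1-\frac i\lambda\Bigr)
\ \text{ if }a<\lambda.
\]
So $0<\omega\le1$, and a circulation contributes exactly $1$ to the sum.

Any other assignment has a vertex $v$ with $|a_v(f)-\lambda_v|\ge L$.
The product for this vertex has at least $L/2$ factors with $i\ge L/2$.
Since $\lambda_v\le4BL$, each of them is at most $(1+\frac1{8B})^{-1}$.
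As $(1+\frac1{8B})^{8B}\ge2$, the assignment contributes at most
\[
2^{-L/(16B)}\le\tfrac12\,(2B)^{-|E|}.
\]
There are at most $(2B)^{|E|}$ assignments. Those that are not
circulations therefore contribute at most $\frac12$ in total.
\end{proof}

\section{Main result}

We can now combine Lemmas~\ref{lem: grid} and~\ref{lem: poly} with
Theorems~\ref{theo: force} and~\ref{theo: round}.

\begin{theorem}\label{theo: main}
Given an oracle for $\pg$, the number of $k$-cliques of an $N$-vertex
graph can be computed deterministically in $2^{O(k^2)}N^{O(1)}$ time.
Each query is a set of $n=N^{O(1)}$ points in general position, with
integer coordinates of size $n^{O(1)}$.
\end{theorem}

\begin{proof}
We may assume that $2\le k\le N$ and that the graph has an edge. Build
the list grid of Lemma~\ref{lem: grid}, and choose $L$ as in
Theorem~\ref{theo: round}. Then $B$, $L$ and $A$ are $N^{O(1)}$.

For $m=1,\dots,A+1$, construct $S_m$. It has between $N$ and $N^{O(1)}$
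points, and $|F|+|F'|=O(k^2)$. By Theorem~\ref{theo: force}, we can
compute $P(m)$ with $2^{O(k^2)}$ oracle calls. The bound on the
coordinates was explained in Section~2. By Lemma~\ref{lem: poly},
\[
Z=\frac1{A!}\sum_{i=0}^{A}(-1)^{A-i}\binom Ai P(i+1).
\]
Theorem~\ref{theo: round} now gives the number of circulations, and
division by $k!$ gives the number of $k$-cliques. All the numbers
involved have $N^{O(1)}$ bits.
\end{proof}

\begin{corollary}\label{cor: main}
The polygonizations of a set of $n$ points cannot be counted in
polynomial time unless $\mathrm{FPT}=\#\mathrm{W}[1]$. They cannot be
counted in $n^{o(\log n)}$ time unless ETH fails. Both statements hold
for sets in general position with polynomially bounded integer
coordinates.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{theo: main} and
Fact~\ref{fact: clique}.

For the second, take a 3-SAT formula with $M$ clauses and fix
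$\delta>0$. Split the clauses into $k=\lceil\delta\sqrt M\rceil$ groups
of at most $\lceil M/k\rceil$ clauses. For each group, create one vertex
for every truth assignment to its variables that satisfies it. Join two
vertices from different groups if they agree on their common variables.
The graph has $N\le k\,8^{\lceil M/k\rceil}=2^{O(\sqrt M/\delta)}$
vertices. It has a $k$-clique exactly when the formula is satisfiable.

An $n^{o(\log n)}$ algorithm would answer each query of
Theorem~\ref{theo: main} in $2^{o(M)}$ time. We could then decide
satisfiability in $2^{O(\delta^2M)+o(M)}$ time. For sufficiently small
$\delta$, this contradicts Fact~\ref{fact: eth}.
\end{proof}

\section{Extensions}

The same bounds hold for paths.

\begin{theorem}
Theorem~\ref{theo: main} and Corollary~\ref{cor: main} remain true with
crossing-free spanning paths in place of polygonizations.
\end{theorem}

\begin{proof}
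It suffices to compute $\pg(S,F)$, for $|F|=h\ge1$, from $2^{6h}$ counts
of spanning paths. Use the sets of Lemma~\ref{lem: force}, with two more
generic points in one chosen gadget: $o_1$ inside the triangle
$t_1x_1w_2$, and $o_2$ inside the triangle $t_2x_2w_1$. Form the same
alternating sum. As before, only the paths that contain all the frame
edges remain, and the signs of all points $t_i$ and $x_i$ must be $+1$.

In the chosen gadget, let $U_i$ consist of $o_i$, together with $c_i$ if
the sign of $c_i$ is $-1$. Outside $U_i$, the only possible neighbour of
a point of $U_i$ is $x_i$, which has room for one more edge. So the path
enters $U_i$ from $x_i$ and ends there. This accounts for both ends of
the path, so all other points have degree two.

A point $c_i$ of this gadget with sign $+1$ would have at most one
possible neighbour. Hence $c_1$ and $c_2$ both have sign $-1$, and each
$U_i$ can be visited in two orders. The other gadgets contain no end of
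the path, so they behave as in Lemma~\ref{lem: force}. The frame edges
of every gadget still block all segments that cross its edge $uv$. The
alternating sum therefore equals $4\cdot2^{h-1}\pg(S,F)$.
\end{proof}

We have not proved that counting polygonizations is NP-hard or
$\#\mathrm P$-hard, because the number of oracle calls in
Theorem~\ref{theo: force} is exponential in the number of prescribed
edges. For the same reason, a gap remains between our lower bound and
the $n^{O(\sqrt n)}$ algorithm of~\cite{MM16}. Our reduction also needs
exact counts. It does not settle whether a uniformly random
polygonization can be generated in polynomial time, or whether the base
$\pg(S)^{1/n}$ has a quasi-polynomial approximation scheme like the one
in~\cite{KLS14}.

\end{document}
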